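# A direct proof that the Zhu algebra of a generalized affine W-algebra is the finite W-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Molev and Suh attach to two partitions a vertex algebra $W^k(\lambda,\mu)$ and an associative algebra $U(\lambda,\mu)$. They prove that the first is freely generated and that its Zhu algebra is the second. We give a short, self-contained proof of both results, for all partitions and all levels. The free generators come from iterating one operator. The isomorphism is given by zero modes acting on the Gelfand–Graev module, and it is bijective because it sends a spanning set to a basis. No cohomology is computed on the finite side.

## 1. Statement and background

### 1.1. Setting

We work over $\mathbb C$ with the following data:

- a finite-dimensional Lie algebra $\mathfrak a=\bigoplus_{j\in\mathbb Z}\mathfrak a(j)$, graded by the eigenvalues of $\operatorname{ad}h$ for some $h\in\mathfrak a$;
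- a symmetric invariant form $\kappa$ on $\mathfrak a$, possibly degenerate;
- a functional $\chi\in\mathfrak a^*$ that vanishes on $\mathfrak a(j)$ for $j\neq1$.

Invariance gives $\kappa(\mathfrak a(i),\mathfrak a(j))=0$ for $i+j\ne0$. Put $\mathfrak n=\bigoplus_{j>0}\mathfrak a(j)$ and $\mathfrak p=\bigoplus_{j\le0}\mathfrak a(j)$. Write $a=a_++a_-$ with $a_+\in\mathfrak n$ and $a_-\in\mathfrak p$. Fix a basis $e_i\in\mathfrak a(j_i)$ of $\mathfrak n$, with dual basis $e^i$.

For $a\in\mathfrak a$ define $\varphi(a)\in\mathfrak n^*$ by $\varphi(a)(x)=\chi([a,x])$. Our only hypothesis is
$$\varphi:\mathfrak p\to\mathfrak n^*\ \text{ is surjective.}\tag{S}$$
Let $\mathfrak z\subset\mathfrak p$ be the kernel. Since $\varphi$ maps $\mathfrak a(1-j)$ to $\mathfrak a(j)^*$, we can choose a homogeneous basis $z_1,\dots,z_r$ of $\mathfrak z$ and elements $y_i\in\mathfrak a(1-j_i)$ with $\varphi(y_i)=e^i$. The $z$'s and $y$'s together form a basis of $\mathfrak p$.

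**The finite W-algebra.** Let $M=U(\mathfrak a)/\sum_{x\in\mathfrak n}U(\mathfrak a)(x+\chi(x))$. We identify $M$ with $U(\mathfrak p)$ by the Poincaré–Birkhoff–Witt (PBW) theorem. The adjoint action of $x\in\mathfrak n$ on $M$ is left multiplication by $x+\chi(x)$. The finite W-algebra is the space of invariants
$$A=\{m\in M:(x+\chi(x))m=0\text{ for all }x\in\mathfrak n\},$$
with the product induced from $U(\mathfrak a)$. It is thus a subalgebra of $U(\mathfrak p)$.

**The affine W-algebra.** Let $C=V^\kappa(\mathfrak a)\otimes\mathcal F$ be the universal vertex superalgebra with even generators $a\in\mathfrak a$ and odd generators $b_x$, $c^\xi$, where $x\in\mathfrak n$ and $\xi\in\mathfrak n^*$. The nonzero brackets of their modes are
$$[a_{(m)},a'_{(n)}]=[a,a']_{(m+n)}+m\delta_{m+n,0}\,\kappa(a,a'),\qquad [b_{x\,(m)},c^\xi_{(n)}]=\delta_{m+n,-1}\,\xi(x).\tag{1}$$
Put $c^i=c^{e^i}$, and $b_a=b_{a_+}$ for $a\in\mathfrak a$. We write $uv=u_{(-1)}v$ and nest longer products from the right. Set
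$$d=\sum_i c^i\big(e_i+\chi(e_i)\big)-\tfrac12\sum_{i,j}c^ic^jb_{[e_i,e_j]},\qquad Q=d_{(0)}.$$
Then $Q$ is an odd derivation of all the products, and $Q^2=0$ (checked in §3.1). The affine W-algebra is the vertex algebra $W=H(C,Q)$.

The generators $a,b_x,c^\xi$ have *ghost numbers* $0,-1,1$. The *weight* $\Delta$ is $1-j$ for $a$ and $b_a$ when $a\in\mathfrak a(j)$, and $j_i$ for $c^i$. A mode $u_{(n)}$ changes weight by $\Delta_u-n-1$. Since $\Delta_d=1$, the operator $Q$ preserves weight.

**The Zhu algebra.** In a weight-graded vertex algebra $B$ put
$$u*v=\sum_{k\ge0}\binom{\Delta_u}{k}u_{(k-1)}v,\qquad u\circ v=\sum_{k\ge0}\binom{\Delta_u}{k}u_{(k-2)}v.$$
Let $O(B)$ be the span of all $u\circ v$. Then $\operatorname{Zhu}B=B/O(B)$, with product $*$ [Z, DK2]. This is the algebra $Zhu_HB$ of [CMS]. The denominator $(\partial+H)B$ written there must be read, as in [DK2], as the span of the elements $((\partial+H)u)*v=u\circ v$.

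### 1.2. The theorems

For $a\in\mathfrak a$ put
$$J_a=a+\sum_ic^ib_{[e_i,a]}.$$
Let $V\subset C$ be the vertex subalgebra generated by the $J_a$ with $a\in\mathfrak p$. By §3 it has a PBW basis of ordered monomials in the $\partial^tJ_a$. The *linear term* $\ell(v)\in\mathfrak p$ of $v\in V$ is defined by requiring that $J_{\ell(v)}$ be the part of $v$ with one factor and no derivative.

**Theorem A.** *Assume* (S). *Then $H^i(C,Q)=0$ for $i\neq0$, and $V\cap\ker Q\to W$ is an isomorphism. There are weight-homogeneous $w_1,\dots,w_r\in V\cap\ker Q$ with $\ell(w_i)=z_i$. Any such elements freely generate $W$: the ordered monomials in the $\partial^tw_i$ form a basis. Fewer than $r$ elements cannot generate $W$ as a differential algebra.*

**Theorem B.** *Assume* (S). *Then $\operatorname{Zhu}W\cong A$ as associative algebras.*

Section 2 verifies (S) for the data of [CMS], where $W=W^k(\lambda,\mu)$ and $A=U(\lambda,\mu)$. Theorem B then gives their main theorem [CMS, Theorem 4.6]:
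$$Zhu_H\,W^k(\lambda,\mu)\cong U(\lambda,\mu)\qquad\text{for all }\lambda,\mu\text{ and all }k\in\mathbb C.$$
Theorem A gives their structure theorem [CMS, Theorem 3.12 and Corollary 3.13].

### 1.3. Earlier proofs and what is new

For simple Lie algebras, Theorem A is due to Feigin–Frenkel, de Boer–Tjin [BT] and Kac–Wakimoto [KW]; see also [FB, Ch. 15]. Theorem B is due to De Sole–Kac [DK2] and, in the principal case, Arakawa [A1]; see also [A2]. Genra [G] extended the method of [DK2] to twisted Zhu algebras. The theorems for the pairs $(\lambda,\mu)$ are due to Choi, Molev and Suh [CMS].

All proofs of Theorem B known to me pass through a second, finite BRST complex:
$$\operatorname{Zhu}H(C)\ \cong\ H(\operatorname{Zhu}C)\ \cong\ A.$$
In [CMS] the first isomorphism is [DK2, Theorem 4.20], which rests on the PBW theorem for Zhu algebras of non-linear Lie conformal algebras [DK2, Theorem 3.25]. The second uses a classical BRST complex, a Gan–Ginzburg spectral sequence [GG] for $H(\mathfrak n,M)$, and the argument of the appendix to [DK2]. Arakawa obtains the first isomorphism by comparing associated graded algebras. This still requires computing the finite BRST cohomology and identifying it with $A$.

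**The new proof removes the middle term and the proofs of both isomorphisms.** We map $\operatorname{Zhu}W$ directly to $A$. Two elementary upper bounds, Lemmas 4 and 5, then force this map to be bijective. We also prove Theorem A without spectral sequences or the theory of good almost linear differentials in [DK2, §4]. Finally, Lemma 1 supplies a case missing from the verification of (S) in [CMS].

Several ingredients are borrowed, and are reproved here.

- The currents $J_a$ and the splitting in Lemma 3 come from [BT]. The filtration in §3.3 is that of [KW, DK2], reindexed.
- The iteration in §4 is a form of homological perturbation.
- The zero-mode action is Zhu's [Z]. Comparing leading terms is in the spirit of [A1, A2].
- Lemma 5 is related to the description of the loop filtration of a finite W-algebra by Premet and Brundan–Goodwin–Kleshchev [BGK, Theorem 3.8]. We need only an inclusion, and prove it directly.

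The proofs assume only the PBW theorem for Lie superalgebras and textbook vertex algebra facts [K, FB]. These facts are skew-symmetry, the Wick and Borcherds identities, and the fact that a smooth module over the mode algebra (1) is a $C$-module.

## 2. The data attached to two partitions

Let $\lambda_1\le\dots\le\lambda_n$ be a partition of $N$, and let $\mathfrak a\subset\mathfrak{gl}_N$ be the centralizer of a nilpotent element of that type. It has the basis $E_{ij}^{(s)}$, where
$$1\le i,j\le n,\qquad \lambda_j-\min(\lambda_i,\lambda_j)\le s<\lambda_j.$$
With symbols outside this range read as zero,
$$[E_{ij}^{(s)},E_{pq}^{(t)}]=\delta_{jp}E_{iq}^{(s+t)}-\delta_{iq}E_{pj}^{(s+t)}.$$

Let $\mu$ be a partition of $n$. Write $1,\dots,n$ consecutively in left-justified rows of lengths $\mu_1\le\mu_2\le\cdots$, and let $\operatorname{col}(i)$ be the column containing $i$. The element $h=-\sum_i\operatorname{col}(i)E_{ii}^{(0)}$ places $E_{ij}^{(s)}$ in $\mathfrak a(\operatorname{col}(j)-\operatorname{col}(i))$. The functional $\chi$ equals $1$ on $E_{i,i+1}^{(\lambda_{i+1}-1)}$ when $i$ and $i+1$ share a row, and vanishes on all other basis vectors. We take $\kappa$ to be $k$ times the invariant form of [CMS].

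**Lemma 1.** *These data satisfy* (S), *and $r=\dim\mathfrak a(0)$.*

*Proof.* Given $0\ne x\in\mathfrak n$, we must find $a\in\mathfrak p$ with $\chi([a,x])\ne0$. Every $E_{ij}^{(s)}$ occurring in $x$ has $\operatorname{col}(i)<\operatorname{col}(j)$.

Suppose some such vector has $i<j$, and choose one of these with $i$ minimal. Since $\operatorname{col}(j)>1$, the entries $j-1$ and $j$ share a row. Put $a=E_{j-1,i}^{(\lambda_j-1-s)}$. This is a basis vector because $j-1\ge i$ and $0\le\lambda_j-1-s<\lambda_i$, and it lies in $\mathfrak p$. We have $\chi([a,E_{ij}^{(s)}])=1$. Any other basis vector pairing nontrivially with $a$ has lower indices $(i-1,j-1)$, so by minimality it does not occur in $x$.

Otherwise every vector occurring in $x$ has $i>j$. Choose one with $i$ maximal. The row of $i$ is at least as long as the row of $j$, so $i$ and $i+1$ share a row. Put $a=E_{j,i+1}^{(\lambda_{i+1}-1-s)}$. This is a basis vector because $0\le s<\lambda_j$, and it lies in $\mathfrak p$. We have $\chi([a,E_{ij}^{(s)}])=-1$. Any other basis vector pairing nontrivially with $a$ has lower indices $(i+1,j+1)$, so by maximality it does not occur in $x$.

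Finally, $\dim\mathfrak a(j)=\dim\mathfrak a(-j)$, so $r=\dim\mathfrak p-\dim\mathfrak n=\dim\mathfrak a(0)$. ∎

The proof of [CMS, Lemma 3.9] uses only the first choice of $a$, which is not always available. For $\lambda=(1,1,2,2)$, $\mu=(2,2)$ and $x=E_{32}^{(0)}$, it would be $E_{13}^{(0)}$, which is out of range.

We now return to the general setting.

## 3. A smaller complex

### 3.1. The differential

The Wick formula and skew-symmetry give, for $a\in\mathfrak a$ and $\xi\in\mathfrak n^*$,
$$Qa=\sum_i\big(c^i[e_i,a]+\kappa(e_i,a)\,\partial c^i\big),\qquad Qb_a=J_{a_+}+\chi(a),\qquad Qc^\xi=-\tfrac12\sum_{i,j}\xi([e_i,e_j])\,c^ic^j.\tag{2}$$

**Lemma 2.** *For $a\in\mathfrak a$, modulo the span of the $\partial c^i$,*
$$QJ_a\equiv c^{\varphi(a)}+\sum_ic^iJ_{[e_i,a]_-}.$$

*Proof.* For $x\in\mathfrak n$ we have $(c^ic^j)b_x=c^ic^jb_x+e^j(x)\partial c^i-e^i(x)\partial c^j$. Hence, by the Jacobi identity,
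$$\sum_k(Qc^k)\,b_{[e_k,a]}\equiv-\tfrac12\sum_{i,j}c^ic^jb_{[[e_i,e_j],a]}=\sum_{i,j}c^ic^jb_{[e_j,[e_i,a]]}.$$
Adding $Qa$ gives $\sum_ic^iJ_{[e_i,a]}$ modulo the $\partial c^i$. The remaining part of $QJ_a$ is
$$-\sum_ic^i\,Qb_{[e_i,a]}=-\sum_ic^iJ_{[e_i,a]_+}+c^{\varphi(a)}.\qquad∎$$

For completeness, we check on generators that the derivation $Q^2$ vanishes. The equality $Q^2c^\xi=0$ is the Jacobi identity. Next,
$$Q^2a=\sum_{i,j}c^ic^j\Big([e_i,[e_j,a]]-\tfrac12[[e_i,e_j],a]\Big)-\sum_{i,j}\Big(\kappa(e_j,[e_i,a])+\kappa([e_i,e_j],a)\Big)c^i\partial c^j.$$
The first coefficient is symmetric in $i,j$ and the second is zero, so $Q^2a=0$. For $x\in\mathfrak n$, Lemma 2 shows that $Q^2b_x=QJ_x$ is a combination of the $\partial c^i$. These have weight at least $2$, while $J_x$ has only nonpositive weights. Thus $Q^2b_x=0$.

### 3.2. Removing half of the generators

For $X\in\operatorname{End}\mathfrak n$ put $\widehat X=-\sum_ic^ib_{Xe_i}$. These are the usual fermionic currents. The Wick formula gives
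$$\widehat X_{(0)}c^\xi=-c^{\xi\circ X},\qquad \widehat X_{(0)}\widehat Y=\widehat{[X,Y]},\qquad \widehat X_{(1)}\widehat Y=\operatorname{tr}XY,$$
and the higher products vanish.

Let $\rho$ be the representation of $\mathfrak p$ on $\mathfrak a/\mathfrak p\cong\mathfrak n$. Then $J_a=a+\widehat{\rho(a)}$ for $a\in\mathfrak p$. So the only nonzero nonnegative products among these $J_a$ and the $c^\xi$ are, up to skew-symmetry,
$$J_{a\,(0)}J_{a'}=J_{[a,a']},\qquad J_{a\,(1)}J_{a'}=\kappa(a,a')+\operatorname{tr}\rho(a)\rho(a'),\qquad J_{a\,(0)}c^\xi=-c^{\xi\circ\rho(a)}.\tag{3}$$

Let $D$ be the vertex subalgebra they generate. By (3), it is spanned by ordered monomials in their negative modes applied to the vacuum. By (2) and Lemma 2, it is a subcomplex. Its ghost numbers are nonnegative, and $D^0=V$.

**Lemma 3.** *These ordered monomials form a basis of $D$, and $H(D,Q)\to H(C,Q)$ is an isomorphism.*

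*Proof.* For $\alpha=(i,n)$ with $n<0$, put $\theta_\alpha=b_{e_i\,(n)}$ and $\beta_\alpha=[Q,\theta_\alpha]$. The differences $\beta_\alpha-e_{i\,(n)}$ and $J_{a\,(n)}-a_{(n)}$ act only on $\mathcal F$.

In a PBW basis of $C$, replace each $e_{i\,(n)}$ by $\beta_\alpha$, and each $a_{(n)}$ with $a\in\mathfrak p$ by $J_{a\,(n)}$. This change is unitriangular with respect to the number of even factors, so it yields another basis. With a suitable order, this basis consists of the vectors
$$\Big(\prod_\alpha\beta_\alpha^{m_\alpha}\theta_\alpha^{\epsilon_\alpha}\Big)v,\qquad m_\alpha\ge0,\quad\epsilon_\alpha\in\{0,1\},$$
where $v$ is an ordered monomial of $D$. This proves the first claim.

Let $\Omega$ be the free supercommutative algebra on symbols $\theta_\alpha,\beta_\alpha$, with differential $\theta_\alpha\mapsto\beta_\alpha$. Since $[Q,\beta_\alpha^m\theta_\alpha]=\beta_\alpha^{m+1}$ and $[Q,\beta_\alpha^m]=0$, our basis identifies $C$ with the complex $\Omega\otimes D$. The anticommutator of the differential with the odd derivation $\beta_\alpha\mapsto\theta_\alpha$ of $\Omega$ is multiplication by the polynomial degree in $\Omega$. Hence $\Omega_{>0}\otimes D$ is acyclic. ∎

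### 3.3. Symbols

Each homogeneous generator $u=J_a$ or $u=c^i$ of $D$ has $\Delta_u\ge1$. Give $u$ and all its derivatives the *degree*
$$|u|=2\Delta_u-1.$$
Let $F_pD$ be the span of the monomials of total degree at most $p$, so that $F_{-1}D=0$. The *symbol* $\sigma(v)$ of $v\in F_pD$ is its class in $F_pD/F_{p-1}D$, which may be zero. Subspaces carry the induced filtration. By induction on degree, elements of a subspace $X$ whose symbols form a basis of $\operatorname{gr}X$ form a basis of $X$.

By (3), a bracket $[u_{(m)},u'_{(n)}]$ is a scalar plus modes of generators of degree $|u|+|u'|-1$. Thus $P=\operatorname{gr}D$ is the free supercommutative algebra on the variables $\partial^tz_i$, $\partial^ty_i$, $\partial^tc^i$, where we write $a$ for $\sigma(J_a)$.

Each $u_{(n)}$ maps $F_pD$ into $F_{p+|u|}D$. On $P$ it induces multiplication by $\partial^t\sigma(u)/t!$ if $n=-t-1<0$. It induces zero if $n\ge0$, as one sees by commuting it to the vacuum. The field of a monomial is a normally ordered product of derivatives of generating fields. Therefore, for $v\in F_pD$ and $v'\in F_qD$, all products $v_{(n)}v'$ lie in $F_{p+q}D$, and in that degree
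$$\sigma(v_{(-t-1)}v')=\tfrac1{t!}\big(\partial^t\sigma(v)\big)\sigma(v'),\qquad \sigma(v_{(t)}v')=0\qquad(t\ge0).\tag{4}$$

A monomial of weight $\Delta$, with $s$ factors and $t$ derivatives in all, has degree $2\Delta-s-2t$. This gives:

> **(L)** An element of $D$ of weight $\Delta>0$ lies in $F_{2\Delta-1}D$. Its symbol in that degree is its part with one factor and no derivative.

Apply (L) to $QJ_a$ and $Qc^i$. By Lemma 2, (2) and (4), $Q$ preserves the filtration. It induces on $P$ the odd derivation $\delta$ given by
$$\delta(\partial^ty_i)=\partial^tc^i,\qquad\delta(\partial^tz_i)=\delta(\partial^tc^i)=0.$$

## 4. Proof of Theorem A

Let $\pi:P\to P_0=\mathbb C[\partial^tz_i]$ set all $\partial^ty_i$ and $\partial^tc^i$ to zero. Let $\iota$ be the odd derivation of $P$ that sends $\partial^tc^i$ to $\partial^ty_i$ and kills the other variables. Then $\nu=\delta\iota+\iota\delta$ counts the factors $\partial^ty_i$ and $\partial^tc^i$ in a monomial. Put $K=\iota/\nu$ where $\nu>0$, and $K=0$ on $P_0$. Then
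$$\delta K+K\delta=1-\pi.$$
The operator $K$ preserves weight and degree, and lowers ghost number by one.

Transport $K$ to $D$ by the linear isomorphism $P\cong D$ given by ordered monomials, and set
$$\Pi=1-QK-KQ.$$
This operator commutes with $Q$ and acts as the identity on cohomology. It preserves weight and the filtration, and induces $\pi$ on $P$.

**Vanishing.** In positive ghost number $\pi=0$, so $\Pi$ lowers the filtration there. Hence
$$\Pi^{p}\,F_{p-1}D^i=0\qquad(i>0).\tag{5}$$
It follows that $H^i(D,Q)=0$ for $i>0$. By Lemma 3, $H(C,Q)$ is concentrated in ghost number zero and $W=V\cap\ker Q$.

**Existence of generators.** Let $p=|J_{z_i}|$ and put $w_i=\Pi^pJ_{z_i}$. Since $\delta z_i=0$, we have $QJ_{z_i}\in F_{p-1}D^1$. By (5), $Qw_i=\Pi^pQJ_{z_i}=0$. The element $w_i$ has the weight of $J_{z_i}$ and has symbol $\pi^pz_i=z_i$. By (L), $\ell(w_i)=z_i$.

**Freeness.** We have $KV\subset D^{-1}=0$, so $\Pi$ is the identity on $W$. Symbols of elements of $W$ are therefore fixed by $\pi$, which means $\operatorname{gr}W\subset P_0$.

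Now take any $w_i$ as in the theorem. By (L) and (4), the symbols of the ordered monomials in the $\partial^tw_i$ are the monomial basis of $P_0$. So these monomials form a basis of $W$, and
$$\operatorname{gr}W=\mathbb C[\partial^tz_i].\tag{6}$$

**Minimality.** By (L) and (4), $\ell$ kills derivatives and products of two elements of positive weight. So the linear terms of any set generating $W$ as a differential algebra span $\ell(W)=\mathfrak z$. Such a set has at least $r$ elements. ∎

*Remark.* In [CMS, Theorem 3.12], free generation is phrased as follows: $R=\bigoplus_i\mathbb C[\partial]w_i$ is a non-linear Lie conformal algebra, and $W$ is its universal enveloping vertex algebra. By [DK1, Theorem 6.4], this rephrasing applies to any freely generated vertex algebra whose generators have positive degrees that are strictly lowered by their nonnegative products. That condition holds by (4). We do not use the rephrasing.

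## 5. Proof of Theorem B

For $a\in\mathfrak a(j)$ put $|a|=1-2j$. On $\mathfrak p$ this agrees with $|J_a|$, and in general $|[a,a']|=|a|+|a'|-1$. Filter $M=U(\mathfrak p)$ by these degrees. Then $F_{-1}M=0$ and $\operatorname{gr}M=S(\mathfrak p)$.

### 5.1. An upper bound for the Zhu algebra

An *ordered $*$-monomial* in elements $v_i$ is a product $v_{i_1}*(v_{i_2}*\cdots*(v_{i_s}*|0\rangle))$ with $s\ge0$ and $i_1\le\dots\le i_s$. Its degree is the sum of the degrees of its factors.

**Lemma 4.** *Let $B=W$ with generators $v_i=w_i$, or let $B=V$ with generators $v_i=J_{a_i}$ for a homogeneous basis $(a_i)$ of $\mathfrak p$. Modulo $O(B)$, every element of $F_pB$ is a combination of ordered $*$-monomials in the $v_i$ of degree at most $p$.*

*Proof.* In both cases $\operatorname{gr}B=\mathbb C[\partial^ta_i]$ with $a_i=\sigma(v_i)$; for $W$ this is (6). By (4),
$$\sigma(u*v)=\sigma(u)\sigma(v),\qquad\sigma(u\circ v)=\big(\partial\sigma(u)+\Delta_u\sigma(u)\big)\sigma(v).$$
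Let $I\subset\operatorname{gr}B$ be the ideal generated by the degree-homogeneous elements
$$\partial^{t+1}a_i+(\Delta_{v_i}+t)\,\partial^ta_i\qquad(t\ge0).$$
Taking $u=\partial^tv_i$ shows that each homogeneous element of $I$ is the symbol of an element of $O(B)$. Modulo $I$, the algebra $\operatorname{gr}B$ is spanned by monomials in the $a_i$. These are the symbols of the ordered $*$-monomials. Subtracting such elements reduces an element of $F_pB$ to one of $F_{p-1}B$, and we conclude by induction. ∎

### 5.2. An upper bound for the finite W-algebra

**Lemma 5.** $\operatorname{gr}A\subset S(\mathfrak z)$.

*Proof.* Write $\tilde a=a+\chi(a)$ for $a\in\mathfrak a$, so that $\tilde a=a$ on $\mathfrak p$. Let $x\in\mathfrak n$ be homogeneous. We claim that $\tilde x$ maps $F_pM$ into $F_{p+|x|}M$, and induces on $S(\mathfrak p)$ the derivation that sends $a\in\mathfrak p$ to the constant $\varphi(a)(x)$.

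We argue for all $x$ at once, by induction on the length of a monomial in $U(\mathfrak p)$. First, $\tilde x\cdot1=0$. If $m$ is a monomial of degree $q$ and $a\in\mathfrak p$ is homogeneous, then
$$\tilde x\,am=a\,\tilde xm+\varphi(a)(x)\,m+\widetilde{[x,a]}\,m.$$
The last term lies in $F_{q+|a|+|x|-1}M$. This is clear if $[x,a]\in\mathfrak p$, and follows from the induction hypothesis if $[x,a]\in\mathfrak n$. The middle term vanishes unless $|a|+|x|=0$. So the first two terms lie in $F_{q+|a|+|x|}M$ and give the Leibniz rule on symbols. This proves the claim.

In particular, $\tilde e_i$ induces $\partial/\partial y_i$ on $S(\mathfrak p)=\mathbb C[z,y]$. The symbol of an element of $A$ is killed by all these derivatives, so it lies in $\mathbb C[z]=S(\mathfrak z)$. ∎

### 5.3. The map

**Lemma 6.** *There is a filtration-preserving linear map $\Phi:V\to U(\mathfrak p)$ such that*
$$\Phi(u*v)=\Phi(u)\Phi(v),\qquad\Phi(O(V))=0,\qquad\Phi(|0\rangle)=1,\qquad\Phi(J_a)\in a+\mathbb C,\qquad\Phi(W)\subset A.$$

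*Proof.* For weight-homogeneous $v\in C$, let $o(v)=v_{(\Delta_v-1)}$ be its mode of weight zero, and extend $o$ linearly.

*Step 1: a $C$-module.* For $a\in\mathfrak a(j)$, formula (1) gives
$$[o(a),o(a')]=o([a,a'])-j\kappa(a,a')=o([a,a'])-\kappa(h,[a,a']).$$
Also $[o(b_x),o(c^\xi)]=\xi(x)$. So the weight-zero part of the Lie superalgebra (1) acts on
$$T=M\otimes\Lambda\mathfrak n^*$$
as follows: $o(a)$ acts on $M$ by $a+\kappa(h,a)$, the mode $o(c^\xi)$ is exterior multiplication by $\xi$, and $o(b_x)$ is contraction with $x$.

Let the modes of negative weight kill $T$, and induce to the whole Lie superalgebra. The result is graded by nonnegative weights, with weight-zero part $T$. It is therefore smooth, and hence a $C$-module. It is also graded by ghost number, which on $T$ is the exterior degree. So each $o(v)$ preserves $T$ and shifts exterior degree by the ghost number of $v$.

On $T$ we have Zhu's identities
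$$o(u*v)=o(u)o(v),\qquad o(u\circ v)=0.\tag{7}$$
To see this, note that $u_{(\Delta_u+k)}T=0$ for $k\ge0$. On $T$, the Borcherds identity therefore reduces to
$$\sum_{k\ge0}\binom{\Delta_u}{k}o(u_{(n+k)}v)=\sum_{k\ge0}(-1)^k\binom nk u_{(\Delta_u+n-k)}\,v_{(\Delta_v-2-n+k)}.$$
For $n=-1$ only the term $k=0$ survives on the right, and for $n=-2$ no term does.

*Step 2: the action of $V$ on $M=M\otimes1$.* For $x\in\mathfrak n$ we have $c^i*b_x=c^ib_x+j_ie^i(x)|0\rangle$, and $o(b_x)$ kills $M$. By (7), $o(c^ib_x)$ acts on $M$ by the scalar $-j_ie^i(x)$. Thus for all $a\in\mathfrak a$ and $m\in M$,
$$o(J_a)m=(a+\gamma(a))m,\qquad\gamma(a)=\kappa(h,a)+\sum_ij_i\,e^i([a,e_i]_+).\tag{8}$$
The grading shows that $\gamma(\mathfrak n)=0$.

Let $v\in F_pV$. By Lemma 4, (7) and (8), $o(v)$ acts on $M=U(\mathfrak p)$ as left multiplication by an element of $F_pU(\mathfrak p)$. Define $\Phi(v)$ to be this element:
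$$\Phi(v)=o(v)\cdot1.$$
All the assertions except $\Phi(W)\subset A$ now follow from (7) and (8).

*Step 3: invariance.* Since $o(d)=d_{(0)}$, we have $[o(d),o(v)]=o(Qv)$ for all $v\in C$. For $x\in\mathfrak n$ and $m\in M$, formulas (2) and (8) give
$$o(b_x)\,o(d)\,m=o(Qb_x)\,m=(x+\chi(x))\,m.$$
The vector $o(d)m$ lies in $M\otimes\mathfrak n^*$, so it is zero exactly when all its contractions are zero. Hence $A=M\cap\ker o(d)$. If $w\in W$, then $o(w)$ preserves $M$ and commutes with $o(d)$, so it preserves $A$. Since $1\in A$, we get $\Phi(w)\in A$. ∎

### 5.4. Conclusion

Since $O(W)\subset O(V)$, Lemma 6 gives an algebra homomorphism
$$\Phi:\operatorname{Zhu}W\to A.$$
By (L), $w_i-J_{z_i}\in F_{|z_i|-1}V$, so $\Phi(w_i)$ has symbol $z_i$.

By Lemma 4, the ordered $*$-monomials in the $w_i$ span $\operatorname{Zhu}W$. Their images $\Phi(w_{i_1})\cdots\Phi(w_{i_s})$ lie in $A$, and have symbols $z_{i_1}\cdots z_{i_s}$, which form a basis of $S(\mathfrak z)$. By Lemma 5, these images form a basis of $A$.

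A linear map that sends a spanning family to a basis is bijective. This proves Theorem B. ∎

The same argument gives the PBW theorem for $A$: we have $\operatorname{gr}A=S(\mathfrak z)$, and the ordered monomials in the $\Phi(w_i)$ form a basis.

**Example.** Let $\mathfrak a=\mathfrak{sl}_2$ with $[h,e]=e$, $[e,f]=2h$, $\chi(e)=1$ and $\kappa(e,f)=k$. Then $W$ is generated by $w=J_f-J_hJ_h-(k+1)\partial J_h$, and $\gamma(h)=k/2+1$. Hence
$$\Phi(w)=f-h^2-h+\tfrac14k(k+2).$$
Up to sign and an additive constant, this is the image in $M$ of the Casimir element $fe+h^2+h$.
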